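\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{exam}[theorem]{Examples}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\topic}[1]{\refstepcounter{theorem}\medskip\noindent\textbf{\thetheorem. #1.}\ }
\newenvironment{myeq}{\stepcounter{theorem}\begin{equation}\tag{\thetheorem}}{\end{equation}\ignorespacesafterend}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\WW}{\mathcal W}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
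\DeclareMathOperator{\Map}{Map}

\title{$p$-local decompositions of homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Serre's $p$-regularity theorem from Lie groups to their homogeneous spaces. Let $G$ be a simple compact Lie group and $p$ an odd prime which is at least its Coxeter number. If the $p$-local cohomology of a simply connected $G/H$ is the tensor product of an evenly graded algebra and an exterior algebra, we show that $G/H$ is $p$-locally the product of a complex with even cells and some odd dimensional spheres. Its suspension is then a wedge of spheres, and among such homogeneous spaces the cohomology ring determines the $p$-local homotopy type. We also determine, for every odd prime $p$, exactly which complex and quaternionic Stiefel manifolds are $p$-regular.
\end{abstract}

\maketitle

\section{Introduction}
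Let $G$ be a simply connected compact Lie group and $H$ a closed connected subgroup. For many homogeneous spaces $G/H$, the rational cohomology is the tensor product of an evenly graded algebra and an exterior algebra on generators of odd degree. This is so whenever $G/H$ is formal \cite{GHV76}, for example for flag manifolds, symmetric spaces and projective Stiefel manifolds. This paper asks at which primes such a factorization of the ring comes from a factorization of the space.

For trivial $H$ the answer is classical. A space is \emph{$p$-regular} if it is $p$-locally a product of spheres, and a simple group $G$ is $p$-regular if and only if $p$ is at least its Coxeter number $h$ \cite{Ser53}, \cite{Kum65}. In general $G/H$ has no multiplication, and much of the literature decomposes its loop space instead \cite{Beb10}, \cite{KOT15}. Basu, Dasgupta, Gondhali and Sarkar \cite{BDGS22} obtained an unlooped result for the projective Stiefel manifold $PW_{n,k}$. They showed that it is $p$-locally a product of $\C P^{n-k}$ and odd spheres when $p>n+1$ and $k$ satisfies a further bound, and that it is stably a wedge of spheres when $p>n$. We prove that, in the whole range of Serre's theorem and for every $H$, the cohomology ring is the only obstruction. (see Theorems \ref{split} and \ref{susp})

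\begin{thma}
Let $G$ be simple with Coxeter number $h$, and let $p\geq h$ be an odd prime. The following are equivalent.
\begin{enumerate}
\item The ring $H^*(G/H;\Zp)$ is the tensor product of an evenly graded algebra and an exterior algebra on generators of odd degree.
\item There is a finite complex $X$ with only even dimensional cells such that
\[ (G/H)_{(p)}\simeq \Big[X\times S^{2n_1-1}\times\cdots\times S^{2n_s-1}\Big]_{(p)}. \]
\end{enumerate}
When they hold, $\Sigma (G/H)_{(p)}$ is a wedge of $p$-local spheres.
\end{thma}

The bound is sharp: if $p<h$ is not a torsion prime of $G$, the trivial subgroup satisfies (1) but not (2). Condition (1) holds at every odd $p\geq h$ for subgroups of maximal rank and for symmetric spaces. Our second result says that the factor $X$ depends only on its cohomology. (see Theorem \ref{rigid})

\begin{thmb}
Let $G$ and $G'$ be simple, let $p$ be an odd prime which is at least both Coxeter numbers, and suppose that $G/H$ and $G'/H'$ satisfy condition (1). Then
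\[ (G/H)_{(p)}\simeq (G'/H')_{(p)} \iff H^*(G/H;\Zp)\cong H^*(G'/H';\Zp) \text{ as graded rings}. \]
If both subgroups have maximal rank, every homomorphism between these graded rings is induced by a map of the localizations.
\end{thmb}

Both theorems hold for groups which are not simple, provided that $p>h$ and $\dim G/H\leq 2p(p-1)$. In that form they contain the decompositions of $PW_{n,k}$ in \cite{BDGS22} (see Examples \ref{examples}). We do not know whether the bound on the dimension can be removed, and we prove nothing at the prime $2$.

The starting point of \cite{BDGS22} was the $p$-regularity problem for the Stiefel manifolds themselves. Here the interesting primes lie below the Coxeter number. Hemmi found infinitely many $p$-regular Stiefel manifolds, and Yamaguchi strengthened his result (see the introduction of \cite{Yam89}). It is also known that $\Omega W_{n,k}$ is a product of looped spheres for $k<p$ \cite{Beb10}. To our knowledge the problem has remained open in general. We solve it at all odd primes. (see Theorems \ref{complex} and \ref{quat})

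\begin{thmc}
Let $p$ be an odd prime and $1\leq k\leq n$.
\begin{enumerate}
\item $W_{n,k}=U(n)/U(n-k)$ is $p$-regular if and only if $k<p$, or $k=p$ and $p\mid n$.
\item $Sp(n)/Sp(n-k)$ is $p$-regular if and only if $2k<p$, or $2k=p+1$ and $p\mid n$.
\end{enumerate}
\end{thmc}

In Theorem A the dimension of $G/H$ may be close to $p^2$, so the obstruction groups are in general neither zero nor stable. We show that the obstructions themselves vanish, by comparing the eigenvalues of an unstable Adams operation on cells and on homotopy groups. Those obstructions which this does not remove are $e$-invariants, and they are controlled by the Chern character of $G/T$.

The use of Adams operations to split spaces goes back to \cite{Sul74} and \cite{Wil74}, and Kaji and Theriault \cite{KT18} applied it to $\Sigma G/T$. Related weight arguments give formality results with torsion coefficients in \cite{CH22}. From \cite{BDGS22} we take two ideas: detecting attaching maps by the Chern character, and obtaining maps to spheres from stable maps.

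\topic{Organization}
In \S\ref{sec:coh}, we describe the cohomology of $G/H$ and set up the Adams operations. The product decomposition is proved in \S\ref{sec:prod}. In \S\ref{sec:chern}, we compute the Chern character and split the suspension. Theorem B is proved in \S\ref{sec:rigid}, and Theorem C in \S\ref{sec:stiefel}.

\begin{notation}
The prime $p$ is odd and $q=2(p-1)$. All spaces are pointed and localized at $p$. Cohomology and complex $K$-theory have coefficients in $\Zp$ unless others are shown.
\begin{itemize}
\item $M=G/H$ is regarded as the homotopy fibre of $BH\to BG$.
\item $T_H\subset T$ are maximal tori of $H$ and $G$, of ranks $r$ and $\ell$. The Weyl groups are $\WW_H$ and $\WW_G$.
\item The \emph{degrees} of a compact connected Lie group are those of the basic invariants of its Weyl group. The degrees of $G$ are $d_1,\dots,d_\ell$, in no particular order, and $h$ is the largest of them.
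\item An \emph{even complex} $X$ is a finite connected complex built from $p$-local cells of even dimension. We write $X_j$ for its $2j$-skeleton.
\end{itemize}
\end{notation}

\section{Cohomology of homogeneous spaces and Adams operations}\label{sec:coh}
This section translates condition (1) of Theorem A into commutative algebra, and constructs the self-map of $M$ on which the later arguments depend.

\topic{Large primes}
We call $p$ \emph{large} for $(G,H)$ if
\[ p\geq h,\qquad p\nmid|\WW_H|,\qquad \dim G/H\leq pq. \]

\begin{lemma}\label{large}
The degrees of $H$ are at most $h$. In particular $p\nmid |\WW_H|$ if $p>h$. If $G$ is simple, $H\neq G$ and $p\geq h$, then $p$ is large for $(G,H)$.
\end{lemma}
\begin{proof}
Let $h'$ be the Coxeter number of a simple factor of $H$. A Coxeter element of that factor has an eigenvector $v$ in the complexified Lie algebra of $T_H$ whose eigenvalue is a primitive $h'$-th root of unity. Some basic invariant of $G$ is non-zero at $v$, and its restriction is $\WW_H$-invariant. So $h'$ divides its degree, and $h'\leq h$. The second claim follows because $|\WW_H|$ is the product of the degrees of $H$.

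If $G$ is simple and $p\geq h$, then $\dim G=\ell(h+1)\leq h^2-1\leq pq$. If $p$ divides $|\WW_H|$, then $p=h=h'$ for some simple factor of $H$. The only simple Lie algebra with Coxeter number $p$ is $\mathfrak{su}(p)$, so $H=G$.
\end{proof}

Let $p$ be large. Then $H$ has a finite cover of degree prime to $p$ which is a product of a torus and simply connected simple groups. By \cite{Ser53} and \cite{Kum65}, both $G$ and $H$ are therefore products of odd spheres, and their classifying spaces have polynomial cohomology. We write
\[ H^*(BG)=\Zp[c_1,\dots,c_\ell],\quad |c_i|=2d_i,\qquad P=H^*(BH)=H^*(BT_H)^{\WW_H}. \]
Let $z_i\in H^{2d_i-1}(G)$ be the cohomology suspension of $c_i$, and let $\bar c_i$ be the image of $c_i$ in $P$. Put
\[ I=(\bar c_1,\dots,\bar c_\ell)\subset P,\qquad A=P/I. \]
We call $(G,H)$ a \emph{Cartan pair at $p$} if $p$ is large and $I$ is generated by $r$ elements.

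\begin{prop}\label{cartan}
Let $p$ be large. Then $H^*(M)$ is the tensor product of an evenly graded algebra and an exterior algebra on generators of odd degree if and only if $(G,H)$ is a Cartan pair at $p$. In that case $A$ is a free $\Zp$-module of finite rank, and the $c_i$ can be chosen so that
\[ H^*(M)=A\otimes\Lambda(x_{r+1},\dots,x_\ell). \]
Here $A$ is the image of $H^*(BH)$, and $x_i$ restricts to $z_i$ on $G$.
\end{prop}
\begin{proof}
Let $\HH=\bigoplus_s\HH_s$ be the homology of the Koszul complex $P\otimes\Lambda(z_1,\dots,z_\ell)$ with $dz_i=\bar c_i$, where $s$ is the exterior degree. As $2$ is invertible, $H^*(M)\cong\HH$ as graded algebras \cite{Fra21}. In particular $A=\HH_0$ is finite over $\Zp$, so it is a local ring of Krull dimension one.

Suppose that $H^*(M)$ factors as stated, and let $J\subset\HH$ be the ideal generated by the elements of odd degree, that is, by the $\HH_s$ with $s$ odd. Then $J/J^2$ is free over $\HH/J$. Hence $(J/J^2)\otimes_{\HH/J}A$ is free over $A$. Its summand with $s=1$ is $\HH_1$, which is therefore free over $A$. The same holds for the first Koszul homology of a minimal generating set of $I$, which is a summand of $\HH_1$. By Gulliksen's theorem \cite[Proposition 1.4.9]{GL69}, an ideal of a regular local ring whose first Koszul homology is free over the quotient is generated by a regular sequence. Apply this to the localization of $P$ at $(p)+P^{>0}$, which has dimension $r+1$. The sequence has length $r$, and by Nakayama's lemma $I$ is generated by $r$ elements.

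Conversely, for a Cartan pair, Nakayama's lemma lets us renumber the $c_i$ so that $I=(\bar c_1,\dots,\bar c_r)$. Then $\bar c_1,\dots,\bar c_r,p$ is a system of parameters, hence a regular sequence, and $A$ is torsion-free. For $i>r$ write $\bar c_i=\sum_{m\leq r}a_{im}\bar c_m$. After subtracting from $c_i$ a linear combination of the $c_m$ of the same degree, we may assume that $a_{im}\in P^{>0}$. Then $\HH$ is the exterior algebra over $A$ on the cycles $z_i-\sum_m a_{im}z_m$ for $i>r$. It is the $E_2$-term of the Eilenberg--Moore spectral sequence of $M\to BH\to BG$, and its generators lie in filtrations $0$ and $-1$, so they survive. We take $x_i$ to be the classes they detect. Comparison with the spectral sequence of $G\to *\to BG$ shows that $x_i$ restricts to $z_i$.
\end{proof}

\topic{Adams operations}
Fix a positive integer $u$ which is a primitive root modulo $p$ and is prime to the orders of the Weyl groups under consideration. For each of our Lie groups $L$, there is an unstable Adams operation $\psi\colon BL\to BL$ which acts on $H^{2j}(BL;\Q)$ by $u^j$ \cite{Sul74}, \cite{Wil74}, \cite{JMO92}. For spaces equipped with self-maps called $\psi$, a \emph{$\psi$-map} is a map which commutes with them up to homotopy.

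\begin{lemma}\label{square}
The map $BH\to BG$ is a $\psi$-map if $p\nmid|\WW_H|$. So is $BU(m)\to BU(n)$, for all $m\leq n$.
\end{lemma}
\begin{proof}
The fibre $F$ of $BG_{(p)}\to BG^\wedge_p$ has homotopy groups $\pi_{i+1}(BG)\otimes(\Z_p/\Zp)$. These are rational vector spaces which vanish for $i$ even, so $H^i(BH;\pi_iF)=0$ for all $i$. It is therefore enough to compare the two composites $BH\to BG^\wedge_p$.

For the unitary groups, the completed operations are induced by a Galois automorphism acting on Grassmannians \cite{Sul74}. They commute with $BU(m)\to BU(n)$ because that map is defined over $\Q$.

In the other case we use Notbohm's theorem \cite{Not91} (see also \cite{JMO92}). It says that maps $BT_H\to BG$ correspond to conjugacy classes of homomorphisms $\rho\colon T_H\to G$, and that the component of $B\rho$ in $\Map(BT_H,BG^\wedge_p)$ is $BC_G(\rho)^\wedge_p$. The two composites agree in rational cohomology, so their restrictions to $BT_H$ lie in the same component $C$. As centralizers of tori are connected, $C$ is simply connected and $p$-complete. The map $(BT_H)_{h\WW_H}\to BH$ is a mod $p$ homology equivalence, so the two composites are points of $C^{h\WW_H}$. This space is connected because $p\nmid|\WW_H|$.
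\end{proof}

A choice of homotopy in Lemma \ref{square} gives a self-map $\psi$ of $M$. The projection $M\to BH$ and the action $\Omega BG\times M\to M$ are then $\psi$-maps. For a Cartan pair, $\psi$ acts on $A^{2j}\subset H^{2j}(M)$ by $u^j$.

\topic{Homotopy groups of spheres}
For $d\geq2$ and $0<m\leq pq-3$, Toda's calculation \cite[Theorem 13.4]{Tod62} reads
\begin{myeq}\label{toda}
\pi_{2d-1+m}(S^{2d-1})=
\begin{cases}
\Z/p & m=tq-1,\ 1\leq t<p,\\
\Z/p & m=tq-2,\ d\leq t<p,\\
0 & \text{otherwise.}
\end{cases}
\end{myeq}
The groups in the first row are generated by the elements $\alpha_t$, and the complex $e$-invariant, with values in $\Q/\Zp$, is injective on them \cite{Ada66}. We equip $S^{2d-1}$ with the self-map $\psi$ of degree $u^d$, and a product of odd spheres with the product map.

\begin{lemma}\label{weight}
Let $S$ be a product of odd spheres and $2w\leq pq$. Then $\psi_*-u^w$ is bijective on the torsion subgroup of $\pi_{2w-1}(S)$ and on the finite group $\pi_{2w}(S)$.
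\end{lemma}
\begin{proof}
We may assume that $S=S^{2d-1}$ with $d\geq 2$. This is an $H$-space, so $\psi_*$ is multiplication by $u^d$. If $u^d-u^w$ is not a unit, then $2w\equiv2d \pmod q$. The stems $2w-2d$ and $2w-2d+1$ are then congruent to $0$ and $1$ modulo $q$, and are at most $pq-3$. Since $q\geq4$, they contain no torsion by \eqref{toda}.
\end{proof}

\begin{lemma}\label{spheres}
Let $p$ be large and let $L$ be $G$ or $H$. Let $y_i$ be polynomial generators of $H^*(BL)$, with $|y_i|=2e_i$. There are maps $\iota_i\colon S^{2e_i}\to BL$ with $\langle y_m,\iota_i\rangle=\delta_{mi}$ and $\psi_*\iota_i=u^{e_i}\iota_i$. The loop product of their adjoints is a $\psi$-map and an equivalence $\prod S^{2e_i-1}\to\Omega BL$.
\end{lemma}
\begin{proof}
We know that $L$ is a product of odd spheres and that $e_i\leq p$. By \eqref{toda}, $\pi_{2e}(BL)=\pi_{2e-1}(L)$ is torsion-free for $e\leq p$. It is therefore dual to the indecomposables of $H^{2e}(BL)$, and $\psi$ acts on it by $u^e$. This gives the $\iota_i$. The product of the adjoints is a cohomology isomorphism, and it is a $\psi$-map because $\Omega\psi$ is multiplicative.
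\end{proof}

\section{Product decompositions at large primes}\label{sec:prod}
In this section $(G,H)$ is a Cartan pair at $p$. We build the even factor $X$ one dimension at a time, and let the group action supply the remaining cells of $M$.

Put $S=\prod_{i>r}S^{2d_i-1}$. Lemma \ref{spheres} gives a $\psi$-map $S\to\Omega BG$ which pulls back $z_i$, for $i>r$, to the generator $\epsilon_i$ of the $i$-th sphere. For any map $g\colon Y\to M$, define
\[ \phi_g\colon S\times Y\longrightarrow \Omega BG\times M\longrightarrow M \]
using the action. This is a $\psi$-map if $g$ is.

\begin{lemma}\label{action}
Suppose that $Y$ is an even complex and that $g^*$ induces an isomorphism $A/A^{>2j}\to H^*(Y)$. Then $\phi_g^*$ is surjective, with kernel $A^{>2j}\otimes\Lambda(x_{r+1},\dots,x_\ell)$.
\end{lemma}
\begin{proof}
The action preserves the projection to $BH$, so $\phi_g^*(a)=1\otimes g^*a$ for $a\in A$. Thus the image of $A^{>0}$ generates the nilpotent ideal $H^*(S)\otimes\widetilde H^*(Y)$. Modulo this ideal, $\phi_g^*(x_i)=\epsilon_i\otimes1$. Hence $\phi_g^*$ is surjective. It factors through $(A/A^{>2j})\otimes\Lambda(x_{r+1},\dots,x_\ell)$, which is free of the same rank as $H^*(S\times Y)$.
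\end{proof}

\begin{prop}\label{build}
There are an even complex $X$, a self-map $\psi$ of $X$ preserving the skeleta, and a $\psi$-map $g\colon X\to M$ such that $g^*\colon A\to H^*(X)$ is an isomorphism.
\end{prop}
\begin{proof}
We construct $\psi$-maps $g\colon X_j\to M$ inducing $A/A^{>2j}\cong H^*(X_j)$, starting from $X_0=*$. Suppose that $Y=X_j$ has been constructed. Put $w=j+1$. We may assume that $2w\leq\dim M\leq pq$, since otherwise we are done.

Replace $M$ by the mapping cylinder of $\phi_g$. As $\phi_g$ is a $\psi$-map, we may take $\psi$ to be a self-map of the triple $(M,S\times Y,Y)$ which is the product map on $S\times Y$. All three spaces are simply connected. By Lemma \ref{action}, $H_i(M,S\times Y)$ is zero for $i<2w$, and is dual to $A^{2w}$ for $i=2w$. The relative Hurewicz theorem gives
\[ \Pi:=\pi_{2w}(M,S\times Y)\cong\Hom(A^{2w},\Zp), \]
and $\psi$ acts on $\Pi$ by $u^w$. Since $\pi_*(S\times Y,Y)=\pi_*(S)$, the triple has a $\psi$-equivariant exact sequence
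\[ \pi_{2w}(S)\longrightarrow\pi_{2w}(M,Y)\stackrel{\beta}{\longrightarrow}\Pi\stackrel{\partial}{\longrightarrow}\pi_{2w-1}(S). \]

The boundary map $H_{2w}(M,S\times Y)\to H_{2w-1}(S\times Y)$ is zero by Lemma \ref{action}. So the image of $\partial$ lies in the kernel of the Hurewicz map of $S$, which is the torsion subgroup. This image is also annihilated by $\psi_*-u^w$. By Lemma \ref{weight}, $\partial=0$.

The same lemma shows that $\psi_*-u^w$ is surjective, hence bijective, on the finite group $\ker\beta$. By the snake lemma, $\beta$ maps
\[ N=\ker\big(\psi_*-u^w\colon\pi_{2w}(M,Y)\to\pi_{2w}(M,Y)\big) \]
isomorphically onto $\Pi$. Choose a basis of $N$, represented by maps $b\colon(D^{2w},S^{2w-1})\to(M,Y)$. Form $X_w$ by attaching cells to $Y$ along their boundaries, and extend $g$ by the maps $b$. Then $H_{2w}(X_w,Y)\to H_{2w}(M,S\times Y)$ is an isomorphism. Dually, so is $g^*\colon A^{2w}\to H^{2w}(X_w)$.

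Finally, $\psi\circ b$ represents $u^wb$, which lies in the image of $\pi_{2w}(X_w,Y)$. So $\psi\circ b$ is homotopic, relative to its boundary, to the image under $g$ of a disc in $X_w$. These discs extend $\psi$ over $X_w$, and the homotopies show that $g$ is a $\psi$-map.
\end{proof}

By Lemma \ref{action}, the map $\phi_g\colon S\times X\to M$ is a cohomology isomorphism between simply connected spaces of finite type. We have proved the following.

\begin{theorem}\label{split}
If $(G,H)$ is a Cartan pair at $p$, there is an even complex $X$ with $H^*(X)\cong A$ such that
\[ G/H\simeq X\times S^{2d_{r+1}-1}\times\cdots\times S^{2d_\ell-1}. \]
\end{theorem}

Together with Lemma \ref{large} and Proposition \ref{cartan}, this shows that (1) implies (2) in Theorem A. The converse is the K\"unneth formula.

\section{The Chern character and suspension splittings}\label{sec:chern}
In this section we show that the Chern character of $X$ has no denominators at $p$, and deduce that $\Sigma M$ is a wedge of spheres.

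\topic{Integral complexes}
We call an even complex $Y$ \emph{integral} if $\ch K(Y)\subset H^*(Y)$ inside $H^*(Y;\Q)$. The Atiyah--Hirzebruch spectral sequence of an even complex collapses, which has two consequences. First, subcomplexes of an integral complex are integral. Second, $Y$ is integral as soon as every homogeneous class in $H^*(Y)$ is the lowest term of some $\ch\xi$ lying in $H^*(Y)$, because such elements $\xi$ span $K(Y)$.

\begin{lemma}\label{flag}
If $p\geq h$, then $G/T$ is integral.
\end{lemma}
\begin{proof}
We may assume that $G$ is simple. As $G$ has no $p$-torsion,
\[ H^*(G/T)=H^*(BT)/(c_1,\dots,c_\ell) \]
is generated in degree $2$. So it is enough to treat generators of $H^2(G/T)$. If $p=h$, then $G=SU(p)$. The Chern classes $t$ of the tautological line bundles satisfy $t^p=0$, so the classes $e^t-1$ are integral, as required.

Let $p>h$. Choose line bundles $L_i$ whose Chern classes $\omega_i$ form a basis of $H^2(G/T)$, and define a linear map $\lambda_0\colon H^2(G/T)\to K(G/T)$ by
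\[ \lambda_0(\omega_i)=\sum_{m=1}^{p-1}\frac{(-1)^{m-1}}{m}(L_i-1)^m. \]
Then $\ch\lambda_0(\omega)-\omega$ has only terms of degree at least $2p$. The same holds for the average $\lambda=|\WW_G|^{-1}\sum_{v\in\WW_G}v\lambda_0v^{-1}$, which is defined since $p\nmid|\WW_G|$. Each of these higher terms is now a $\WW_G$-map $H^2(G/T;\Q)\to H^{2j}(G/T;\Q)$ with $j\geq p$. The reflection representation occurs in $H^{2j}(G/T;\Q)$ only when $j=d_i-1$ for some $i$ \cite{Sol63}, and $d_i-1<p$. So these maps vanish, and $\ch\lambda(\omega)=\omega$.
\end{proof}

\begin{prop}\label{chern}
Let $(G,H)$ be a Cartan pair at $p$, and let $R(H)$ be the representation ring of $H$ tensored with $\Zp$.
\begin{enumerate}
\item Every homogeneous element of $P$ is the lowest term of $\ch\xi$ for some $\xi\in R(H)$.
\item For every $\xi\in R(H)$, the image of $\ch\xi$ in $A\otimes\Q$ lies in $A$.
\item The complex $X$ of Proposition \ref{build} is integral.
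\end{enumerate}
\end{prop}
\begin{proof}
For (1), write the element as a polynomial in weights $\omega$ of $T_H$, replace each $\omega$ by $e^\omega-1$, and average over $\WW_H$.

For (2), let $A_T=A\otimes_PH^*(BT_H)$. By the Leray--Hirsch theorem, $A_T$ is a free $A$-module with a basis containing $1$. It is therefore enough to see that $e^\omega\in A_T$ for every weight $\omega$ of $T_H$. Every such weight extends to $T$, and restriction induces a ring map $H^*(G/T)\to A_T$. So the claim follows from Lemma \ref{flag}.

Statement (3) follows from (1) and (2) by pulling back along $X\to M\to BH$.
\end{proof}

The next argument adapts the stable splitting criterion of \cite{BDGS22} to a single suspension.

\begin{theorem}\label{susp}
If $(G,H)$ is a Cartan pair at $p$, then $\Sigma(G/H)$ is a wedge of spheres.
\end{theorem}
\begin{proof}
By Theorem \ref{split} and the splitting of the suspension of a product, it suffices to treat $\Sigma X$. Let $a\in H^{2i}(X)$ with $i\geq1$. We construct a map $f\colon\Sigma X\to S^{2i+1}$ which pulls back the generator to the suspension $\sigma a$. Such a map exists on $\Sigma X_i$.

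Suppose that $f$ is defined on $\Sigma X_{j-1}$ with $j>i$, and let $Y=X_{j-1}\cup_\alpha e^{2j}$ be obtained by adding one cell of $X$. Put $\gamma=f\circ\Sigma\alpha\in\pi_{2j}(S^{2i+1})$. The $K$-theory of the mapping cone $C_\gamma$ has an element with Chern character $\epsilon+e\tau$, where $\epsilon$ and $\tau$ are the classes of the two cells and $e\in\Q$ represents the $e$-invariant of $\gamma$. Under $\Sigma Y\to C_\gamma$ this pulls back to $\sigma a+e\tau$. As $Y$ is integral, $e\in\Zp$. The stem of $\gamma$ is odd and at most $pq-3$, so $\gamma=0$, and $f$ extends.

Adding these maps over a basis of $\widetilde H^*(X)$ gives a cohomology isomorphism from $\Sigma X$ to a wedge of spheres.
\end{proof}

\section{Cohomological rigidity}\label{sec:rigid}
In this section we realize ring homomorphisms by maps. Let $(G,H)$ and $(G',H')$ be Cartan pairs at $p$, with primes marking the objects attached to the second pair, and choose one $u$ for both. Let $X$ be as in Proposition \ref{build}. Fix a homomorphism of graded rings
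\[ \theta\colon A'\to A=H^*(X). \]
We also write $\theta$ for its composite with $P'\to A'$.

\topic{Modifying maps on the top cells}\label{modify}
Let $Z$ be $BH'$ or $BG'$, and let $2\leq 2j\leq\dim X$. Pinching the top cells of $X_j$ defines an action $(f,\delta)\mapsto f+\delta$ of the group
\[ D_j=\Hom(H_{2j}(X),\pi_{2j}(Z)) \]
on $[X_j,Z]$. Its orbits are the non-empty fibres of the restriction to $[X_{j-1},Z]$. We use three facts.
\begin{enumerate}
\item[(a)] We have $\psi\circ(f+\delta)=\psi f+\psi_*\delta$ and $(f+\delta)\circ\psi=f\psi+u^j\delta$. This is naturality, together with the fact that $\psi$ acts on $H_{2j}(X)$ by $u^j$.
\item[(b)] The maps $f$ and $f+\delta$ agree in cohomology if and only if $\delta$ is torsion, since the kernel of the Hurewicz map of $Z$ is the torsion subgroup.
\item[(c)] The operator $\psi_*-u^j$ is bijective on the finite torsion subgroup of $D_j$, by Lemmas \ref{weight} and \ref{spheres}.
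\end{enumerate}

\begin{prop}\label{tobh}
There is a $\psi$-map $f\colon X\to BH'$ which induces $\theta$.
\end{prop}
\begin{proof}
Let $y_i$ and $\iota_i\colon S^{2e_i}\to BH'$ be as in Lemma \ref{spheres}. Suppose that we have a $\psi$-map $f$ on $X_{j-1}$ which induces the restriction of $\theta$.

We first extend $f$ over a cell of $X_j$. Let $Y=X_{j-1}\cup_\alpha e^{2j}$. If $j\leq p$, then $\pi_{2j-1}(BH')=0$ by \eqref{toda}, so assume that $j>p$. Then $j>e_i$ for all $i$. By Lemma \ref{spheres},
\[ f\circ\alpha=\sum_i\iota_i\circ\Sigma\gamma_i,\qquad \gamma_i\in\pi_{2j-2}(S^{2e_i-1}). \]
Let $C$ be the mapping cone of $f\circ\alpha$, and let $D$ be the mapping cone of $\sum\Sigma\gamma_i\colon S^{2j-1}\to\bigvee S^{2e_i}$. There are maps $Y\to C\leftarrow D$ of degree one on the new cell, whose class we call $\tau$ in all three spaces. Each $y_i$ extends uniquely to $C$.

By Proposition \ref{chern}(1), choose $\xi_i\in R(H')$ with $\ch\xi_i=F_i(y)$, where $F_i$ is a rational power series with lowest term $y_i$. Extend $\xi_i$ to a class $\tilde\xi_i\in K(C)$. Then
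\[ \ch\tilde\xi_i=F_i(y)+\kappa_i\tau\quad\text{for some }\kappa_i\in\Q. \]
On $Y$ this becomes $F_i(\theta y)+\kappa_i\tau$. The sum is integral because $Y$ is. The first summand is integral by Proposition \ref{chern}(2) for $(G',H')$, because $\theta$ factors through $A'$. Hence $\kappa_i\in\Zp$.

The space $D$ is a suspension, so on $D$ only $\kappa_i\tau$ and the linear part of $F_i$ survive. The coefficients of that linear part lie in $\Zp$, since they are values of $\ch\xi_i$ on spheres. Therefore $D$ is integral. So each $\gamma_i$ has trivial $e$-invariant, and $\gamma_i=0$ by \eqref{toda} and the sentence following it. Thus $f$ extends over $X_j$.

The extension has the correct effect on $y_i$ unless $e_i=j$. Adding an element of $D_j$ with values in the span of the corresponding $\iota_i$ corrects these classes too. Now $\psi f$ and $f\psi$ are homotopic on $X_{j-1}$ and agree in cohomology. By (b), $\psi f=f\psi+\delta$ with $\delta$ torsion. By (c), there is a torsion element $\eta$ with $(\psi_*-u^j)\eta=-\delta$. By (a) and (b), $f+\eta$ is a $\psi$-map which still induces $\theta$.
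\end{proof}

\begin{prop}\label{null}
A $\psi$-map $f\colon X\to BG'$ which is zero in reduced cohomology is null-homotopic.
\end{prop}
\begin{proof}
Suppose that $f$ is null on $X_{j-1}$. By (b), its restriction to $X_j$ is $*+\delta$ with $\delta$ torsion. Let $N$ be the group of torsion elements of $D_j$ which fix the constant map. By (a), $N$ is invariant under $\psi_*$, and $(\psi_*-u^j)\delta\in N$ because $f$ is a $\psi$-map. By (c), $\psi_*-u^j$ is a bijection of the finite torsion subgroup which carries $N$ into, hence onto, itself. So $\delta\in N$, and $f$ is null on $X_j$.
\end{proof}

\begin{theorem}\label{rigid}
Let $(G,H)$ and $(G',H')$ be Cartan pairs at $p$.
\begin{enumerate}
\item Every homomorphism of graded rings $A'\to A$ is induced by a map $X\to G'/H'$.
\item If $H^*(G/H)\cong H^*(G'/H')$ as graded rings, then $G/H\simeq G'/H'$.
\end{enumerate}
\end{theorem}
\begin{proof}
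The composite of the map of Proposition \ref{tobh} with $BH'\to BG'$ is a $\psi$-map by Lemma \ref{square}. It is zero in reduced cohomology because $\theta$ annihilates $I'$. By Proposition \ref{null} it is null, which gives a lift $g\colon X\to M'$ and proves (1).

The ring $A$ is the quotient of $H^*(M)$ by the ideal generated by the classes of odd degree. So an isomorphism as in (2) gives an isomorphism $\theta\colon A'\to A$. Comparing Poincar\'e polynomials then shows that $S'$ and $S$ are products of the same spheres. By (1) and Lemma \ref{action}, $\phi_g\colon S'\times X\to M'$ is an equivalence. Hence $M'\simeq S\times X\simeq M$.
\end{proof}

For subgroups of maximal rank we have $M\simeq X$ and $H^*(M')=A'$, so Theorem B follows.

\begin{exam}\label{examples}
(1) If $r=\ell$, then $(G,H)$ is a Cartan pair at every large prime. In particular $\Sigma G/T$ is a wedge of spheres for simple $G$ and $p\geq h$.

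(2) Let $H$ be the fixed group of an involution of $G$. The $c_i$ can be chosen to be eigenvectors of the involution. Those with eigenvalue $-1$ restrict to zero, and exactly $r$ have eigenvalue $1$ \cite{GHV76}. So $(G,H)$ is a Cartan pair at every large prime. For $E_6/PSp(4)$, the degrees with eigenvalue $-1$ are $5$ and $9$. The Poincar\'e polynomial of $A$ is $1+t^8+t^{16}$, so $A=\Zp[y]/(y^3)$ by Poincar\'e duality. Theorem \ref{rigid}, with $G'=F_4\times SU(5)\times SU(9)$, gives
\[ E_6/PSp(4)\simeq\mathbb OP^2\times S^9\times S^{17}\qquad\text{for }p\geq13. \]

(3) For $k<n<p$, the manifold $PW_{n,k}$ is a homogeneous space of $SU(n)$ with the cohomology ring of $\C P^{n-k}\times\prod_{j=n-k+2}^nS^{2j-1}$ \cite[\S2]{BDGS22}. This product is a homogeneous space of a product of special unitary groups, and $p$ is large for both. So Theorem \ref{rigid} recovers the decompositions of \cite{BDGS22}, with no further condition on $k$.
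\end{exam}

\section{The $p$-regular Stiefel manifolds}\label{sec:stiefel}
We now allow $n$ to be arbitrarily large compared with $p$. Write $W=W_{n,k}$ and $d=n-k+1$. Recall that
\[ H^*(W)=\Lambda(x_d,\dots,x_n),\qquad |x_j|=2j-1, \]
and that this ring embeds in $H^*(U(n))$, with $x_j$ mapping to the suspension of the Chern class $c_j$. Modulo $p$ we have $\PP^1x_j=(j-1)x_{j+p-1}$, where $x_j=0$ for $j>n$. By Lemma \ref{square}, $W$ has a self-map $\psi$ with $\psi^*x_j=u^jx_j$. The monomial $x_{j_1}\cdots x_{j_s}$ has \emph{weight} $w=j_1+\dots+j_s$. Its degree is $2w-s$, and $\psi$ acts on it by $u^w$.

Until the end of Proposition \ref{desusp}, we assume that
\begin{myeq}\label{hyp}
d\geq2,\quad\text{and either}\quad k<p\quad\text{or}\quad k=p,\ p\mid n.
\end{myeq}
In the second case $d\equiv1\pmod p$, so $d\geq p+1$.

Our aim is to retract $W$ onto its bottom sphere by desuspending a stable map. Let $F$ be the fibre of $S^{2d-1}\to QS^{2d-1}$. The connectivity of $F$, which is the tool that \cite{BDGS22} takes from \cite{Yam89}, is enough only when $\dim W\leq2pd-3$. This fails for $k=p-1$ and $2n<p^2-2p+2$, and it always fails for $k=p$. We use weights instead.

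\begin{lemma}\label{noweight}
If $\pi_i(F)\neq0$, then no monomial of degree $i+1$ in $H^*(W)$ has weight congruent to $d$ modulo $p-1$.
\end{lemma}
\begin{proof}
We may assume that $i+1\leq\dim W=k(2d+k-2)\leq2pd+p^2-2p$. By Toda's fibrations \cite{Tod56}, the fibre $C_a$ of the double suspension $S^{2a-1}\to\Omega^2S^{2a+1}$ lies in a fibration
\[ \Omega^2S^{2pa-1}\longrightarrow C_a\longrightarrow\Omega^3S^{2pa+1}. \]
The space $F$ is built from the $\Omega^{2j}C_{d+j}$ with $j\geq0$. So, for some $j$, there is a non-zero homotopy group of $S^{2p(d+j)-1}$ in stem $i+3-2pd-jq$, or of $S^{2p(d+j)+1}$ in stem $i+2-2pd-jq$. These stems are at most $p^2-2p+2\leq pq-3$, and the spheres are too large for the second row of \eqref{toda} to occur. The stem is therefore $0$, or one less than a positive multiple of $q$. It follows that
\[ i+1=2\big(pd+t(p-1)\big)-\varepsilon,\qquad t\geq0,\quad \varepsilon\in\{1,2,3\}, \]
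with $t\geq1$ if $\varepsilon=3$.

Suppose that a monomial of length $s$ and weight $w\equiv d\pmod{p-1}$ has degree $2w-s=i+1$. Then $s\equiv\varepsilon\pmod q$. Both numbers lie between $1$ and $q$, so $s=\varepsilon$. Hence
\[ pd+t(p-1)=w\leq s(d+k-1)-\binom s2. \]
We exclude the three values of $s$.
\begin{itemize}
\item If $s=1$, then $(p-1)d\leq k-1$, which contradicts $d\geq2$.
\item If $s=2$, then $(p-2)d\leq2k-3$. For $k<p$ this contradicts $d\geq2$, and for $k=p$ it contradicts $d\geq p+1$.
\item If $s=3$, then $t\geq1$, and so $(p-3)d\leq3k-p-5$. For $k<p$ this contradicts $d\geq2$, and for $k=p\geq5$ it contradicts $d\geq p+1$. For $k=p=3$, the only monomial of length $3$ has weight $3d+3$, which differs in parity from $3d+2t$. \qedhere
\end{itemize}
\end{proof}

\begin{prop}\label{desusp}
Under the hypothesis \eqref{hyp}, there is a map $W\to S^{2d-1}$ whose degree on the bottom cell is a unit in $\Zp$.
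\end{prop}
\begin{proof}
The space $\Sigma(\C P^{n-1}/\C P^{d-2})$ is a stable retract of $W$ \cite{Jam59}, \cite{Mil85}. Its cells are attached in stems at most $2k-3\leq2p-3$. So the only possible obstruction to a stable retraction onto its bottom cell occurs for $k=p$, and is detected by $\PP^1x_d=(d-1)x_n$. This is zero by \eqref{hyp}. Thus the abelian group $E=[W,QS^{2d-1}]$ contains an element of unit degree.

The stabilization map factors as $S^{2d-1}\to\Omega S^{2d}\to QS^{2d-1}$, where the second map is a loop map. Let $F'$ be its fibre. We have Serre's splitting $\Omega S^{2d}\simeq S^{2d-1}\times\Omega S^{4d-1}$, and the Whitehead square is stably trivial, so this loop map factors through the projection to $S^{2d-1}$. Hence a map to $QS^{2d-1}$ lifts to $S^{2d-1}$ if and only if it lifts to $\Omega S^{2d}$.

Suppose that $f\in E$ has unit degree and lifts to $S^{2d-1}$ over the $i$-skeleton of $W$. We find an element of unit degree which lifts over the $(i+1)$-skeleton. If $\pi_i(F)=0$, we can keep $f$. Otherwise put
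\[ \Phi(z)=\prod_w(z-u^w)\in\Z[z], \]
where $w$ runs over the weights of the monomials of degree $i+1$. Then $\Phi(\psi^*)$ annihilates $H^{i+1}(W;\pi_iF)$, and $\Phi(u^d)$ is a unit by Lemma \ref{noweight}.

Regard the given lift as a lift to $\Omega S^{2d}$. Its obstruction class $o\in H^{i+1}(W;\pi_iF')$ comes from $H^{i+1}(W;\pi_iF)$, so $\Phi(\psi^*)o=0$. Take $\psi$ to be cellular. Lifts through a loop map can be multiplied, inverted and precomposed with $\psi$. The effect on obstruction classes is to add them, to change the sign, and to apply $\psi^*$, respectively. So $f'=\Phi(\psi^*)f$ has a lift over the $i$-skeleton with obstruction class $\Phi(\psi^*)o=0$. Hence $f'$ lifts over the $(i+1)$-skeleton to $\Omega S^{2d}$, and so to $S^{2d-1}$. Its degree is $\Phi(u^d)\deg f$, which is a unit. The proposition follows by induction on $i$.
\end{proof}

\begin{theorem}\label{complex}
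The Stiefel manifold $W_{n,k}$ is $p$-regular if and only if $k<p$, or $k=p$ and $p\mid n$. In these cases
\[ W_{n,k}\simeq S^{2n-2k+1}\times S^{2n-2k+3}\times\cdots\times S^{2n-1}. \]
\end{theorem}
\begin{proof}
On a product of spheres $\PP^1$ vanishes. If $k>p$, one of $\PP^1x_d$ and $\PP^1x_{d+1}$ is non-zero. If $k=p$, then $\PP^1x_d=0$ forces $p\mid n$. So the condition is necessary.

Conversely, assume the condition. There is a map $W_{n,k}\to S^{2d-1}$ of unit degree on the bottom cell, by Proposition \ref{desusp} if $d\geq2$, and by the determinant if $d=1$. Together with the projection, it gives a cohomology isomorphism
\[ W_{n,k}\longrightarrow S^{2d-1}\times W_{n,k-1} \]
of simple spaces, which is therefore an equivalence. As $k-1<p$, the result follows by induction on $k$.
\end{proof}

\begin{theorem}\label{quat}
The Stiefel manifold $Sp(n)/Sp(n-k)$ is $p$-regular if and only if $2k<p$, or $2k=p+1$ and $p\mid n$.
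\end{theorem}
\begin{proof}
Under the natural map
\[ Sp(n)/Sp(n-k)\longrightarrow U(2n)/U(2n-2k+1)=W_{2n,2k-1}, \]
the classes $x_{2j}$ with $n-k<j\leq n$ pull back to exterior generators of the cohomology. The stated condition says exactly that the target is $p$-regular, by Theorem \ref{complex}. When it holds, projecting to the factors $S^{4j-1}$ gives a cohomology isomorphism, and hence an equivalence.

Conversely, $\PP^1x_{2j}=(2j-1)x_{2j+p-1}$. If $2k>p+1$, this is non-zero for $j=n-k+1$ or for $j=n-k+2$. If $2k=p+1$, its vanishing for $j=n-k+1$ means that $p$ divides $2n-p$.
\end{proof}

\end{document}
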